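\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\lip}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of the long time stability of KAM tori\\
for the nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: {\it A self-contained proof is given of the theorem of
Cong, Gao and Liu on the existence and long time stability of KAM tori for the
nonlinear wave equation. An almost conserved function takes the place of the
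partial normal form, and Cauchy's inequality takes the place of the $p$-tame
calculus.}

\section{Introduction and main results}

Quasi-periodic solutions of one-dimensional nonlinear wave equations go back to
Kuksin \cite{K} and Wayne \cite{W}; see also P\"oschel \cite{P1,P2}. They fill
linearly stable invariant tori. One would like to know whether a solution of the
nonlinear equation that starts at distance $\delta$ from such a torus remains
close to it for a time $\delta^{-\cM}$, with $\cM$ large.

For the equilibrium $u=0$, Bambusi and Gr\'ebert \cite{BG} obtained results of
this type from a tame property of the nonlinearity. For KAM tori the question was
raised by Eliasson. It was answered by Cong, Liu and Yuan \cite{CLY} for the
Schr\"odinger equation, and by Cong, Gao and Liu \cite{CGL} for the wave
equation. Other equations are treated in \cite{SC,HXY}. The proof in \cite{CGL}
introduces a $p$-tame norm on the moduli of multilinear forms. It carries this
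norm through a KAM iteration, and then through a second sequence of symplectic
transformations leading to a partial normal form. For both iterations it relies
on \cite{CLY}.

We prove the whole theorem, including the existence of the tori, without quoting
any KAM or normal form theorem. Three devices make the proof short.

(1) We use only the reversibility of the equation. The KAM transformations can
then be taken affine in the non-angular variables, as in Moser \cite{M} (see
\cite{BBP} for reversible wave equations). After them no further change of
variables is made. Instead, the squared distance to the torus is corrected to an
almost conserved function. This is the method that Faou and Gr\'ebert \cite{FG}
used near $u=0$.

(2) All homological equations are solved by one integral along the linear flow.
It is bounded in supremum norms, so moduli of power series are not needed. The
formula is known in operator theory \cite{BDM}, and in quantum lattice systems as
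the inverse Liouvillian \cite{HW,BMNS}.

(3) Supremum norms are taken uniformly over the weights
$j\max\{1,j/L\}^{p-1}$, $L\ge1$, which resemble the multipliers of the
$I$-method \cite{CKSTT}. This adds no work to the iteration. The principle of
\cite{BG}, that terms with three high modes are negligible, then follows from
Cauchy's inequality.

We also borrow the treatment of differences of large frequencies from
\cite{P1,CGL}, and R\"ussmann's idea of a KAM scheme that converges only
geometrically (see \cite{P3}).

Consider the equation
\begin{equation}\label{nlw}
u_{tt}=u_{xx}-(m+M_\xi)u+\varepsilon u^3,\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
where $m\ge0$, $M_\xi\sin jx=\xi_j\sin jx$ and
$\xi\in\Pi=\prod_{j\ge1}[1/j,2/j]$. We give $\Pi$ the product $\Meas$ of the
normalized Lebesgue measures, and the distance $|\xi-\xi'|_\infty$, which induces
the product topology. Put $\lambda_j=\sqrt{j^2+m+\xi_j}$. Let $H^p_0$ be the space
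of real series $u=\sum u_j\sin jx$ with $\sum j^{2p}u_j^2<\infty$. On the phase
space $H^p_0\times H^{p-1}_0$ of pairs $(u,v)=(u,u_t)$, let $d_p$ be the distance
given by the norm
\begin{equation}\label{dist}
\Big(\sum_{j\ge1}j^{2p}\big(u_j^2+\lambda_j^{-2}v_j^2\big)\Big)^{1/2}.
\end{equation}
Given amplitudes $a_1,\dots,a_n>0$, for instance $a_j=1$, the linear equation has
the invariant torus
\[
\cT_0=\{u_j^2+\lambda_j^{-2}v_j^2=a_j^2\ \text{for }j\le n,\quad
u_j=v_j=0\ \text{for }j>n\}.
\]

\begin{thm}\label{main}
Fix $m\ge0$, an integer $n\ge1$, a real $p\ge1$ and $a_1,\dots,a_n>0$. There are
$\varepsilon_0,\delta_0,c,C>0$, depending only on these data, with the following
property. For $0<\varepsilon<\varepsilon_0$ there is a closed set
$\tilde\Pi\subset\Pi$ with $\Meas\tilde\Pi\ge1-C\varepsilon^c$ such that, for
every $\xi\in\tilde\Pi$:

(1) Equation \eqref{nlw} has a linearly stable, real analytic, $n$-dimensional
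invariant torus $\cT_\xi$. It is $C\varepsilon^{1/2}$-close to $\cT_0$ and carries
a linear flow with Diophantine frequencies.

(2) If $\cM\ge0$, $p\ge20\cM(\cM+4)+1$ and $0<\delta<\delta_0$, then every
solution with $d_p((u,u_t)(0),\cT_\xi)\le\delta$ exists for $|t|\le\delta^{-\cM}$
and satisfies
\[
d_p((u,u_t)(t),\cT_\xi)\le2\delta,\qquad |t|\le\delta^{-\cM}.
\]
\end{thm}

\begin{rem}
This contains Theorem 1.1 of \cite{CGL}, which assumes $p\ge24(\cM+7)^4+1$ and
$\cM\le C(\varepsilon)$. As there, $p$ is fixed before $\varepsilon$. The notation
of that theorem displays only $u$, but the initial datum includes $u_t$, and its
proof measures distances in phase space, as we do. The weights $j^{2p}$ in
\eqref{dist} may be replaced by any uniformly comparable ones: make the same
replacement in the function $Q$ of \S3, and use $\sqrt Q$ as the size of a real
vector $w$.
\end{rem}

In \S2 we define the norms and the averaging operators. In \S3 we prove a measure
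estimate, a KAM theorem and a stability theorem for reversible vector fields. In
\S4 they are applied to \eqref{nlw}. The elementary properties of the norms and
operators are proved in \S5.

\section{Definition of the norms and of the averaging operators}

Fix $s_0\in(0,1]$. All radii $s$ and $s-\sigma$ below lie in $[s_0/4,s_0]$.
Constants $C$ may depend on $n,p,m,s_0$, and in \S4 on the $a_j$. For integer
vectors, $|k|$ is the $1$-norm and $e_j$ is the $j$-th unit vector.

The variables are $\theta\in\mathbb C^n/2\pi\mathbb Z^n$ and complex sequences
$w=(y,z)$, where $y=(y_j)_{1\le j\le n}$ and $z=(z_j)_{|j|>n}$. For integers
$L\ge1$ let
\[
\mu_L(j)=j\max\{1,j/L\}^{p-1},\qquad
\|w\|_{[L]}^2=\sum_{j\le n}\mu_L(j)^2|y_j|^2
+\frac12\sum_{|j|>n}\mu_L(|j|)^2|z_j|^2 .
\]
Define $\|w\|^+_{[L]}$ in the same way with the weights $j\mu_L(j)$. Let $W$ and
$W^+$ be the corresponding spaces, which do not depend on $L$. We write
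$\|w\|=\|w\|_{[1]}$ for the norm with weights $j^p$. Then
\begin{equation}\label{scale}
L^{1-p}\|w\|\le\|w\|_{[L]}\le\|w\|,
\end{equation}
\emph{with equality on the left if $w$ is supported in $|j|>L$}. Let
\[
D_L(s)=\{(\theta,w):\ |\mathrm{Im}\,\theta|_\infty<s,\ w\in W,\ \|w\|_{[L]}<s\}.
\]

\begin{defn}
For a vector field $F=(F^\theta,F^w)$ with values in $\mathbb C^n\times W^+$ and
a function $E$, both holomorphic on $\bigcup_LD_L(s)$, set
\[
\|F\|_s=\sup_{L}\sup_{D_L(s)}\max\{|F^\theta|_\infty,\|F^w\|^+_{[L]}\},
\qquad
\|E\|_s=\sup_{L}L^{2-2p}\sup_{D_L(s)}|E|.
\]
For a real sequence $\omega=(\omega_j)_{j\ge1}$ set
$\|\omega\|_*=\sup_j j|\omega_j|$. If $F$ depends on $\xi$ in a subset of $\Pi$,
then $\lip F_s$ is $\sup_\xi\|F\|_s$ plus the Lipschitz constant of
$\xi\mapsto F$ for $\|\cdot\|_s$. We define $\lip\omega_*$ likewise.
\end{defn}

We write $FE=DE\cdot F$ and $\ad_FG=[F,G]=DG\cdot F-DF\cdot G$. The part of $G$
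with Fourier modes $|k|>K$ in $\theta$ is $G_{>K}$. The \emph{jet} of $F$ is
\[
JF=\big(F^\theta(\theta,0),\ F^w(\theta,0)+\partial_wF^w(\theta,0)w\big),
\]
and $F$ is called \emph{affine} if $F=JF$.

\begin{defn}
A point is \emph{real} if it is fixed by the conjugation
$(\theta,y,(z_j))\mapsto(\bar\theta,\bar y,(\overline{z_{-j}}))$. Fields, maps and
functions are real if they commute with conjugation. Let
$\iota(\theta,y,(z_j))=(-\theta,y,(z_{-j}))$. A field or function $G$ is
\emph{even} if its pull-back satisfies $\iota^*G=G$, and \emph{odd} if
$\iota^*G=-G$. Thus the odd fields are the reversible ones.
\end{defn}

For real frequencies $\omega_j=O(j)$, consider the real odd field
\[
N_\omega=\sum_{j\le n}\omega_j\partial_{\theta_j}
+\ii\sum_{j>n}\omega_j(z_j\partial_{z_j}-z_{-j}\partial_{z_{-j}}),
\]
and let $\rho_t$ be its flow. In general $N_\omega$ is unbounded, and identities
that contain it are understood at points with $w\in W^+$.

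A \emph{solution} of $N_\omega+F$, where $\|F\|_s<\infty$, is a continuous curve
in $D_1(s)$ whose coordinates satisfy the differential equations. By Duhamel's
formula, solutions exist locally, are unique, depend continuously on their data,
and continue as long as they stay in some $D_1(s')$ with $s'<s$. If $w(0)\in W^+$,
the solution is continuous in $W^+$ and $C^1$ in $W$.

The monomial $e^{\ii\langle k,\theta\rangle}y^\alpha z^\beta$ has the \emph{index}
$l=(l_j)_{j\ge1}$, where $l_j=k_j$ for $j\le n$ and $l_j=\beta_j-\beta_{-j}$ for
$j>n$. Its product with $\partial_{\theta_j}$ or $\partial_{y_j}$ has the same
index, and its product with $\partial_{z_{\pm j}}$ has index $l\mp e_j$. In all
cases $\rho_t^*$ multiplies a monomial of index $l$ by
$e^{\ii t\langle l,\omega\rangle}$. Holomorphic fields and functions are
determined by the coefficients of their monomials, since finitely supported
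sequences are dense in $W$.

\begin{defn}
Fix a real even Schwartz function $\chi$ such that
$\hat\chi(x)=\int\chi(t)e^{\ii tx}dt$ equals $1$ at $x=0$ and vanishes for
$|x|\ge1$. Given $\omega$ and $T\ge1$, define for a field or function $G$
\[
\cA G=\int_{\mathbb R}\chi(t)\,\rho_{Tt}^*G\,dt,\qquad
\cS G=-\int_{\mathbb R}\chi(t)\int_0^{Tt}\rho_{t'}^*G\,dt'\,dt .
\]
\end{defn}

By Lemma \ref{avg}, the Lie derivative of $\cS G$ along $N_\omega$ is $G-\cA G$,
and $\cA$ annihilates the monomials with $|\langle l,\omega\rangle|\ge1/T$.

\begin{defn}
Let $K,T\ge1$, and let $L\ge n$ and $r\ge0$ be integers. We call $\omega$
\emph{$(K,L,r,T)$-non-resonant} if $|\langle l,\omega\rangle|\ge1/T$ for all
integer vectors $l\ne0$ with
\begin{equation}\label{index}
\sum_{j\le n}|l_j|\le K,\qquad\sum_{n<j\le L}|l_j|\le r,\qquad
\sum_{j>L}|l_j|\le2 .
\end{equation}
\end{defn}

\section{The abstract results}

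One measure estimate serves for both theorems of this section. Put
$c_0=1/(4\sqrt{m+3})$, so that
$2c_0/j\le\partial\lambda_j/\partial\xi_j\le1/(2j)$.

\begin{lem}[Measure estimate]\label{meas}
Let $\omega(\xi)$ be defined on a closed set $\Pi'\subset\Pi$, with
$\lip{\omega-\lambda}_*\le c_0$. The set of $\xi\in\Pi'$ for which $\omega(\xi)$
is not $(K,L,r,T)$-non-resonant is open in $\Pi'$, and its measure is at most
$C_rK^{n+1}L^{r+3}T^{-1/5}$.
\end{lem}

\begin{proof}
Openness follows from the continuity of $\omega$. In this proof constants may
depend on $r$. We first show that, for $l\ne0$ supported in $[1,B]$ and
$d\in\mathbb R$,
\begin{equation}\label{single}
\Meas\{\xi\in\Pi':|\langle l,\omega\rangle+d|\le\alpha\}\le C\alpha B^2 .
\end{equation}
Let $l$ have $h$ nonzero entries, and let $\mathbf e=(\mathrm{sgn}\,l_j)_j$. If
$\xi$ and $\xi+t\mathbf e$ belong to $\Pi'$ and $t>0$, then
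\[
\langle l,\omega(\xi+t\mathbf e)-\omega(\xi)\rangle
\ge(2c_0-c_0)\,t\sum_j|l_j|/j\ge c_0th/B .
\]
So the set in \eqref{single} meets each line $\xi+\mathbb R\mathbf e$ in a set of
values of $t$ of diameter at most $2\alpha B/(c_0h)$. Such a line enters $\Pi$
through one of $h$ faces $\{\xi_j=\mathrm{const}\}$ with $l_j\neq0$. On the lines
entering through the $j$-th face, $\Meas$ is the product of $j\,dt$ and the
probability measure of that face. Since $j\le B$, Fubini's theorem gives
\eqref{single}.

Now take $B=T^{1/5}$. We may assume $B\ge C_1KL$ with $C_1$ large, since otherwise
the asserted bound is trivial. Suppose that $l\neq0$ satisfies \eqref{index} and
$|\langle l,\omega\rangle|<1/T$. Write $l=\tilde l+\hat l$, with supports in
$j\le L$ and $j>L$ respectively. There are at most $CK^nL^r$ choices of
$\tilde l$, and
\[
|\omega_j-j|\le C/j,\qquad
|\langle\hat l,\omega\rangle|\le1+|\langle\tilde l,\omega\rangle|\le CKL .
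\]

\noindent\textbf{Case 1.} The vector $l$ is supported in $[1,B]$. There are at
most $CK^nL^rB^2$ such vectors. By \eqref{single} they account for a measure at
most $CK^nL^rB^4/T=CK^nL^r/B$.

\noindent\textbf{Case 2.} We have $l_i\ne0$ for some $i>B$. As $C_1$ is large, the
last display forces $\hat l=\pm(e_i-e_j)$ with $0<|i-j|\le CKL$ and $j\ge B/2$.
Hence
\[
|\langle\tilde l,\omega\rangle+d|\le C/B<1
\]
for an integer $d$ with $0<|d|\le CKL$. In particular $\tilde l\ne0$. There are at
most $CK^{n+1}L^{r+1}$ pairs $(\tilde l,d)$. By \eqref{single} each accounts for a
measure at most $CL^2/B$.
\end{proof}

Changes of variables will be measured in the norm
$\max\{|\theta|_\infty,\|w\|\}$.

\begin{thm}[Normal form around the torus]\label{kam}
Let $P$ be a real odd field depending on $\xi\in\Pi$, with
$\lip P_{s_0}\le\epsilon$ and $\epsilon$ sufficiently small. Then there are a
closed set $\Pi_\infty\subset\Pi$ and frequencies $\omega$ on it such that
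\[
\Meas\Pi_\infty\ge1-C\epsilon^c,\qquad \lip{\omega-\lambda}_*\le\epsilon^{1/2},
\]
where $c=c(n)>0$, and $(\omega_1,\dots,\omega_n)$ is Diophantine. For each
$\xi\in\Pi_\infty$ there are a real holomorphic map
$\Phi:D_1(s_0/2)\to D_1(s_0)$, with $\Phi-id$ and $D\Phi-Id$ bounded by
$\epsilon^{1/2}$, and a real odd field $R$, such that
\begin{equation}\label{conj}
(N_\lambda+P)\circ\Phi=D\Phi\cdot(N_\omega+R),\qquad JR=0,\qquad
\|R\|_{s_0/2}\le\epsilon^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
We number the steps by $\nu\ge\nu_0$, where the large integer $\nu_0$ is chosen
below. Before step $\nu$ we have a closed parameter set $\Pi_\nu$, a radius
$s=s_\nu$ and a field $N_\omega+U+R$. Here $U$ and $R$ are real and odd, $U$ is
affine, $JR=0$, and
\begin{equation}\label{ind}
\lip U_s\le b_\nu:=2^{\nu_0-\nu+1}\epsilon,\qquad\lip R_s\le1,\qquad
\lip{\omega-\lambda}_*\le c_0 .
\end{equation}
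We start from $\Pi$, $s_0$, $\omega=\lambda$, $U=JP$ and $R=P-JP$, for which
$\lip R_{s_0}\le3\epsilon$. Set
\[
\sigma=\nu^{-2},\qquad K=\nu^3,\qquad T=\nu^{15n+25},\qquad s_{\nu+1}=s-5\sigma .
\]
Let $\Pi_{\nu+1}$ be the set of $\xi\in\Pi_\nu$ at which $\omega$ is
$(K,n,0,T)$-non-resonant. By Lemma \ref{meas} it is closed, and
$\Meas(\Pi_\nu\setminus\Pi_{\nu+1})\le C\nu^{-2}$.

\smallskip\noindent\emph{The homological equation.} If $F$ is affine and
$f(\theta)=F^w(\theta,0)$, then $JR=0$ gives
\[
J[F,R]=\big(\partial_wR^\theta f,\ \
\partial_w^2R^w(f,w)-\partial_\theta f\,\partial_wR^\theta w\big),
\]
with the derivatives of $R$ taken at $(\theta,0)$. This field depends on $F$ only
through $f$, and its own $w$-component vanishes at $w=0$. Define
\[
G=U+J[\cS U,R],\qquad F=\cS G .
\]
Both are real and affine; $G$ is odd and $F$ is even. By the observation just
made, $F$ and $\cS U$ have the same $f$, and hence $G=U+J[F,R]$. The monomials of
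an affine field satisfy $\sum_{j>n}|l_j|\le2$. So on $\Pi_{\nu+1}$, Lemmas
\ref{avg} and \ref{zero} give
\[
[F,N_\omega]=\cA G-G=N_{\hat\omega}+\cA G_{>K}-U-J[F,R],
\]
where $N_{\hat\omega}$ is the part of $G$ of index zero.

\smallskip\noindent\emph{The new field.} Let $\phi_\nu$ be the time-one map of
$F$. Provided that $\lip F_{s-3\sigma}\le\sigma/12$, Lemma \ref{cauchy} gives
\begin{align*}
\phi_\nu^*(N_\omega+U+R)&=N_{\omega+\hat\omega}+R+(1-J)[F,R]+Z,\\
Z&=\cA G_{>K}+[F,U]+\sum_{i\ge2}\frac1{i!}\ad_F^{\,i-1}\big(\cA G-G+[F,U+R]\big).
\end{align*}
The new frequencies are $\omega+\hat\omega$. The new fields are
\[
U_+=JZ,\qquad R_+=R+(1-J)([F,R]+Z),
\]
and they are again real and odd.

Each application of $\cA$ or $\cS$, and each bracket, costs $\sigma$ in the radius
and a fixed power of $\nu$ in the norm. Thus $\lip G_{s-2\sigma}$,
$\lip F_{s-3\sigma}$ and $\lip{\cA G-G+[F,U+R]}_{s-4\sigma}$ are at most $b_\nu$
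times a fixed power of $\nu$. The first term of $Z$ has the further factor
$e^{-K\sigma/2}=e^{-\nu/2}$, by \eqref{tail}. The other two have a further factor
$b_\nu$, by \eqref{bracket} and \eqref{lie}. So there is $\kappa=\kappa(n)$ such
that, for $\nu_0$ large,
\begin{gather}
\lip{U_+}_{s-5\sigma}\le\nu^\kappa(e^{-\nu/2}+b_\nu)b_\nu,\label{new1}\\
\sigma^{-1}\lip F_{s-3\sigma}+\lip{\hat\omega}_*+\lip{R_+-R}_{s-5\sigma}
\le\nu^\kappa b_\nu.\label{new2}
\end{gather}
The bound on $F$ does not use the proviso.

\smallskip\noindent\emph{Convergence.} Choose
$\nu_0=\lfloor\epsilon^{-1/(4\kappa)}\rfloor$. Then
\[
\sum_{\nu\ge\nu_0}\nu^\kappa b_\nu\le C\nu_0^\kappa\epsilon\le C\epsilon^{3/4}.
\]
For small $\epsilon$ the proviso therefore holds, the right side of \eqref{new1}
is at most $b_\nu/2$, and \eqref{ind} persists. The total loss of radius is less
than $s_0/4$, and $\Pi_\infty=\bigcap\Pi_\nu$ has measure at least $1-C/\nu_0$. By
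\eqref{new2} the frequencies and the fields $R$ converge, with the asserted
bounds, while $U\to0$.

By Lemma \ref{cauchy}, $\phi_\nu-id$ and $D\phi_\nu-Id$ are bounded by
$2\nu^\kappa b_\nu$. So the derivative of
$\Phi_\nu=\phi_{\nu_0}\circ\dots\circ\phi_{\nu-1}$ is within $C\epsilon^{3/4}$ of
$Id$, and $\Phi_{\nu+1}-\Phi_\nu$ is bounded by $C\nu^\kappa b_\nu$. Hence
$\Phi_\nu$ converges uniformly on $D_1(3s_0/4)$, and $D\Phi_\nu$ converges
uniformly on $D_1(s_0/2)$. Passing to the limit in each coordinate of the
conjugacy equation gives \eqref{conj}. Finally, for all large $\nu$ and all
$k\in\mathbb Z^n$ with $0<|k|\le\nu^3$, the limit frequencies satisfy
\[
|\langle k,\omega\rangle|\ge\nu^{-15n-25}-C\nu^{\kappa+3}b_\nu
\ge\tfrac12\nu^{-15n-25}.
\]
This is a Diophantine condition.
\end{proof}

\begin{thm}[Long time stability]\label{stab}
In the setting of Theorem \ref{kam}, define $\cM\ge0$ by $p=20\cM(\cM+4)+1$. There
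are $\delta_1>0$, independent of $\epsilon$, and a closed set
$\tilde\Pi\subset\Pi_\infty$ with
$\Meas(\Pi_\infty\setminus\tilde\Pi)\le C\epsilon^{1/10}$, such that the following
holds. If $\xi\in\tilde\Pi$ and $0<\delta<\delta_1$, then every real solution of
$N_\omega+R$ with $\|w(0)\|\le\frac54\delta$ exists and satisfies
$\|w(t)\|\le\frac32\delta$ for $|t|\le\delta^{-\cM}$.
\end{thm}

\begin{proof}
Put $q=\lceil2\cM\rceil$, $r=q+2$ and $\tau=10(\cM+4)$. Then $\tau\ge5(r+5)$ and
$p-1=2\tau\cM$. Let $\tilde\Pi$ be the set of $\xi\in\Pi_\infty$ at which $\omega$
is $(K,L,r,T)$-non-resonant for every $L\ge n+2$, with
\[
K=(\log L)^2,\qquad T=\epsilon^{-1/2}L^\tau .
\]
By Lemma \ref{meas}, the measure removed is at most
$C\epsilon^{1/10}\sum_L(\log L)^{2n+2}L^{-2}\le C\epsilon^{1/10}$. Given a small
$\delta$, take $L=\lfloor\delta^{-1/(2\tau)}\rfloor$ and the corresponding $K$ and
$T$. Then
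\begin{equation}\label{choice}
T\|R\|_{s_0/2}\le\delta^{-1/2},\qquad L^{1-p}\le C\delta^{\cM}.
\end{equation}

\smallskip\noindent\emph{The almost conserved function.} The even function
\[
Q=\sum_{j\le n}j^{2p}y_j^2+\sum_{j>n}j^{2p}z_jz_{-j}
\]
equals $\|w\|^2$ at real points. It satisfies $N_\omega Q=0$, and
$\|Q\|_{s_0}\le1$ by \eqref{scale}. Define
\[
E_0=Q,\qquad G_i=RE_i,\qquad E_{i+1}=-\cS G_i,\qquad E=E_0+\dots+E_q .
\]
Since $N_\omega E_{i+1}=\cA G_i-G_i$, we have
\begin{equation}\label{tele}
(N_\omega+R)E=G_q+\sum_{i<q}\cA G_i .
\end{equation}
Recall that $R$ is odd, $R^\theta=O(\|w\|)$ and $R^w=O(\|w\|^2)$. By induction,
$E_i$ is even and $O(\|w\|^{i+2})$, while $G_i$ is odd and $O(\|w\|^{i+3})$. Let
$s=s_0/4$. Using \eqref{bracket} with $\sigma=s/(q+1)$, Lemma \ref{avg} and
\eqref{choice}, we get
\begin{equation}\label{size}
\|E_i\|_s+\|G_i\|_s\le C\delta^{-i/2},\qquad0\le i\le q .
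\end{equation}
Let $\mathcal B$ be the set of real points with $\|w\|\le2\delta$. The Schwarz
lemma in $D_1(s)$ gives
\begin{equation}\label{close}
|E-Q|\le C\delta^{5/2},\qquad|G_q|\le C\delta^{3+q/2}\le C\delta^{\cM+3}
\qquad\text{on }\mathcal B .
\end{equation}

\smallskip\noindent\emph{The averaged terms.} We claim that, for $i<q$,
\begin{equation}\label{claim}
|\cA G_i|\le C\delta^{\cM+3}\qquad\text{on }\mathcal B .
\end{equation}
Write $w=\tilde w+\hat w$, with supports in $|j|\le L$ and $|j|>L$ respectively.
Let $G^{hh'}$ be the part of $G_i$ that is homogeneous of degree $h$ in $\tilde w$
and $h'$ in $\hat w$. It vanishes unless $h+h'\ge i+3$. Apply Cauchy's inequality
to $(t,t')\mapsto G_i(\theta,t\tilde w+t'\hat w)$ in $D_\ell(s)$. For
$h+h'\le r$, $|\mathrm{Im}\,\theta|_\infty<s$ and every $\ell\ge1$, \eqref{size}
gives
\begin{equation}\label{bihom}
|G^{hh'}(\theta,w)|\le C\delta^{-i/2}\,\ell^{2p-2}\,
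\|\tilde w\|_{[\ell]}^h\,\|\hat w\|_{[\ell]}^{h'} .
\end{equation}
We split $G_i$ into four parts.

(a) The terms of degree greater than $r$ in $w$. By Cauchy's inequality in
$D_1(s)$, their sum is at most $C\delta^{-i/2}\delta^{q+3}\le C\delta^{\cM+3}$ on
$\mathcal B$.

(b) The terms with $h+h'\le r$ and $h'\ge3$. Take $\ell=L$ in \eqref{bihom} and
use $\|\hat w\|_{[L]}=L^{1-p}\|\hat w\|$. On $\mathcal B$ these terms are at most
\[
C\delta^3L^{2p-2}L^{3(1-p)}=C\delta^3L^{1-p}\le C\delta^{\cM+3}.
\]

(c) The Fourier modes $|k|>K$ of the terms with $h+h'\le r$ and $h'\le2$. Take
$\ell=1$ in \eqref{bihom}. By analyticity in $\theta$, their sum is at most
$C\delta^3e^{-sK/2}\le C\delta^3L^{1-p}\le C\delta^{\cM+3}$ on $\mathcal B$.

(d) The rest. The indices of its monomials satisfy \eqref{index}. None of them is
zero, by Lemma \ref{zero}, because $G_i$ is odd. So $\cA$ annihilates this part.

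Since $\rho_t$ preserves $\mathcal B$, the operator $\cA$ is bounded for the
supremum norm on $\mathcal B$. This proves \eqref{claim}.

\smallskip\noindent\emph{Conclusion.} Suppose first that $w(0)\in W^+$. While the
solution stays in $\mathcal B$, we have $|dE/dt|\le C\delta^{\cM+3}$ by
\eqref{tele}, \eqref{close} and \eqref{claim}. If also $|t|\le\delta^{-\cM}$, then
\[
\|w(t)\|^2\le\tfrac{25}{16}\delta^2+C\delta^{5/2}+C\delta^3\le\tfrac94\delta^2
\]
for $\delta<\delta_1$. So the solution cannot reach $\|w\|=2\delta$ in this time.
No constant depends on $\epsilon$, so neither does $\delta_1$. General data are
limits of their truncations, and the result follows by continuous dependence.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Step 1. Put the equation in reversible form.}

Let $\zeta_j=u_j-\ii v_j/\lambda_j$, so that \eqref{dist} becomes
$(\sum j^{2p}|\zeta_j|^2)^{1/2}$. Equation \eqref{nlw} reads
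\[
\dot\zeta_j=\ii\lambda_j\zeta_j-\ii f_j,\qquad f_j=\varepsilon(u^3)_j/\lambda_j ,
\]
where $(u^3)_j$ is the $j$-th sine coefficient of $u^3$. Put
$s_0=\frac12\min\{1,a_1,\dots,a_n\}$. At real points of $D_1(s_0)$ define
$\zeta=\Theta(\theta,w)$ by $\zeta_j=(a_j+y_j)e^{\ii\theta_j}$ for $j\le n$ and
$\zeta_j=z_j$ for $j>n$. The equation becomes
\begin{gather*}
\dot\theta_j=\lambda_j-\frac{f_j\cos\theta_j}{a_j+y_j},\qquad
\dot y_j=-f_j\sin\theta_j,\qquad
\dot z_{\pm j}=\pm\ii(\lambda_jz_{\pm j}-f_j),\\
u=\sum_{j\le n}(a_j+y_j)\cos\theta_j\,\sin jx
+\sum_{j>n}\frac{z_j+z_{-j}}2\,\sin jx .
\end{gather*}
These formulas define a real field $N_\lambda+P$, at complex points as well. It is
odd, because $u$ is invariant under $\iota$.

\medskip\noindent\textbf{Step 2. Estimate the perturbation.}

Regard $u$ as an odd $2\pi$-periodic function with Fourier coefficients $\hat u$.
The weight $\mu_L$ is increasing, $\mu_L(3j)\le3^p\mu_L(j)$ and $\mu_L(j)\ge j$.
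The inequalities of Young and Cauchy--Schwarz therefore give
\[
\|\mu_L\widehat{u^3}\|_{\ell^2}\le3^{p+1}\|\mu_L\hat u\|_{\ell^2}\|\hat u\|_{\ell^1}^2
\le C\|\mu_L\hat u\|_{\ell^2}^3\le C\qquad\text{on }D_L(s_0),
\]
with $C$ independent of $L$. The factors $j/\lambda_j$ are bounded and Lipschitz
in $\xi$, uniformly in $j$, and $|a_j+y_j|\ge a_j/2$. So $P$ is holomorphic and
$\lip P_{s_0}\le C\varepsilon$. Theorems \ref{kam} and \ref{stab} apply with
$\epsilon=C\varepsilon$. They give a set $\tilde\Pi$ of the required measure.

\medskip\noindent\textbf{Step 3. Return to the original variables.}

Fix $\xi\in\tilde\Pi$. By \eqref{conj}, the map $\Theta\circ\Phi$ takes real
solutions of $N_\omega+R$ to solutions of \eqref{nlw}. This is the chain rule for
data in $W^+$, and follows by approximation for other data. Since $JR=0$, the real
torus $\{w=0\}$ is invariant, with $\dot\theta_j=\omega_j$. The normal part of the
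linearized equation along it is
\[
\dot y=0,\qquad\dot z_{\pm j}=\pm\ii\omega_jz_{\pm j},
\]
which has constant coefficients and preserves $\|w\|$. So the image $\cT_\xi$ of
this torus under $\Theta\circ\Phi$ is a linearly stable KAM torus. This proves (1).

Let $\mathcal U(s)$ be the open $s$-neighborhood of $\cT_0$ for $d_p$. The map
$\Theta$ is a diffeomorphism from the real part of $D_1(s_0)$ onto
$\mathcal U(s_0)$, and $d_p(\Theta(\theta,w),\cT_0)=\|w\|$. Both $\Theta$ and
$\Theta^{-1}$ have bounded first and second derivatives. Hence
\[
\Theta\circ\Phi\circ\Theta^{-1}=id+g,\qquad
g,\ Dg=O(\varepsilon^{1/2})\quad\text{on }\mathcal U(s_0/2).
\]
For small $\varepsilon$, $g$ is $\frac15$-Lipschitz on $\mathcal U(s_0/4)$: use
the bound on $Dg$ for pairs of points closer than $s_0/4$, and the bound on $g$
for other pairs. Since $\cT_\xi=(id+g)(\cT_0)$, at real points with $\|w\|<s_0/4$
we obtain
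\begin{equation}\label{compare}
\tfrac45\|w\|\le d_p\big(\Theta\circ\Phi(\theta,w),\cT_\xi\big)\le\tfrac65\|w\| .
\end{equation}

Let $\delta_0=\min\{\delta_1,s_0/16\}$. As $\delta_0<1$, it suffices to prove (2)
for the largest admissible $\cM$, which is the one in Theorem \ref{stab}. Suppose
$d_p(\zeta(0),\cT_\xi)\le\delta<\delta_0$. Then $\zeta(0)\in\mathcal U(s_0/8)$,
and $\eta\mapsto\zeta(0)-g(\eta)$ is a contraction of the closed ball of radius
$s_0/8$ about $\zeta(0)$. Its fixed point gives
$\zeta(0)=\Theta\circ\Phi(\theta(0),w(0))$, and $\|w(0)\|\le\frac54\delta$ by
\eqref{compare}. Theorem \ref{stab} provides a solution with these data for
$|t|\le\delta^{-\cM}$. Its image is the solution $\zeta(t)$ of \eqref{nlw}, which
is unique because $u\mapsto u^3$ is locally Lipschitz on $H^p_0$. By
\eqref{compare},
\[
d_p(\zeta(t),\cT_\xi)\le\tfrac65\cdot\tfrac32\,\delta<2\delta,\qquad
|t|\le\delta^{-\cM}.
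\]
This proves (2).\qed

\section{Appendix: Properties of the norms and of the averaging operators}

\begin{lem}\label{cauchy}
For fields $F,G$ and a function $E$, we have $\lip{JG}_s\le2\lip G_s$ and
\begin{gather}
\lip{[F,G]}_{s-\sigma}\le2\sigma^{-1}\lip F_s\lip G_s,\qquad
\|FE\|_{s-\sigma}\le\sigma^{-1}\|F\|_s\|E\|_s,\label{bracket}\\
\lip{\ad_F^{\,i}G}_{s-\sigma}\le i!\,(2e\lip F_s/\sigma)^i\,\lip G_s,\label{lie}\\
\lip{G_{>K}}_{s-\sigma}\le C\sigma^{-n}e^{-K\sigma/2}\lip G_s.\label{tail}
\end{gather}
If $\|F\|_s\le\sigma/12$, the time-one map $\phi$ of $F$ sends each
$D_L(s-\sigma)$ into $D_L(s)$. On $D_1(s-\sigma)$, both $\phi-id$ and $D\phi-Id$
are bounded by $2\|F\|_s/\sigma$. Moreover $\phi^*G=\sum_{i\ge0}\ad_F^{\,i}G/i!$,
and this also holds for $G=N_\omega$.
\end{lem}

\begin{proof}
The bound on $JG$ is Cauchy's inequality for $t\mapsto G(\theta,tw)$. If
$x\in D_L(s-\sigma)$, the disc $x+tF(x)$, $|t|<\sigma/\|F\|_s$, lies in $D_L(s)$.
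Cauchy's inequality on this disc bounds $DG\cdot F$ and $DE\cdot F$, for each $L$
separately. This gives \eqref{bracket}; the Lipschitz part follows by bilinearity.
Applying it $i$ times with $\sigma/i$ in place of $\sigma$, and using
$i^i\le e^ii!$, gives \eqref{lie}. The $k$-th Fourier term of $G$ has norm at most
$e^{-|k|\sigma}\lip G_s$ at radius $s-\sigma$, which gives \eqref{tail}.

Starting in $D_L(s-\sigma/2)$, the flow $\phi^t$ of $F$ stays in $D_L(s)$ for
complex $|t|<6$, and moves points by at most $|t|\,\|F\|_s$. Cauchy's inequality
then bounds $D\phi-Id$. At each point, $(\phi^t)^*G$ is holomorphic in $t$, with
derivative $(\phi^t)^*[F,G]$. Its Taylor series at $t=0$, evaluated at $t=1$, is
the stated one. The same argument applies to $N_\omega$, which is holomorphic from
$W^+$ to $W$, because $F^w$ takes values in $W^+$ and so $\phi^t$ preserves the
condition $w\in W^+$.
\end{proof}

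\begin{lem}\label{avg}
Let $G$ be a field or a function.

(1) We have $\|\cA G\|_s\le C\|G\|_s$ and $\|\cS G\|_s\le CT\|G\|_s$. Moreover
$N_\omega\cS G=G-\cA G$ for functions, and $[N_\omega,\cS G]=G-\cA G$ for fields.

(2) Both operators multiply the coefficient of each monomial by a scalar. For
$\cA$ and index $l$, the scalar is $\hat\chi(T\langle l,\omega\rangle)$. Both
preserve reality. The operator $\cA$ preserves parity and $\cS$ reverses it.

(3) If $\omega$ and the field $G$ depend on $\xi$, and
$\lip{\omega-\lambda}_*\le1$, then
\[
\lip{\cA G}_{s-\sigma}+\lip{\cS G}_{s-\sigma}\le CT^2\sigma^{-1}\lip G_s .
\]
\end{lem}

\begin{proof}
The flow $\rho_t$ translates $\theta$ by a real vector and rotates each $z_j$. So
it preserves all domains and norms, and $\rho_t^*G$ is continuous in $t$ at each
point. This gives the bounds in (1). The identities follow by differentiating
\[
\rho_h^*\cS G=-\int\chi(t)\int_h^{Tt+h}\rho_{t'}^*G\,dt'\,dt
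\]
at $h=0$ and using $\int\chi=1$. Part (2) follows from the action of $\rho_t^*$ on
monomials, the relation $\iota\rho_t=\rho_{-t}\iota$, and the fact that $\chi$ is
real and even.

For (3), let $\omega'=\omega(\xi')$ have the flow $\rho'_t$. Then
\[
\|N_{\omega-\omega'}\|_s\le\|\omega-\omega'\|_*\le2|\xi-\xi'|_\infty ,
\]
and $\rho_t\rho'_{-t}$ is the flow of $N_{\omega-\omega'}$. By \eqref{bracket},
for a fixed field $G$,
\[
\|\rho_t^*G-(\rho'_t)^*G\|_{s-\sigma}\le|t|\,\|[N_{\omega-\omega'},G]\|_{s-\sigma}
\le4|t|\,\sigma^{-1}|\xi-\xi'|_\infty\|G\|_s .
\]
Insert this in the definitions of $\cA$ and $\cS$, and use (1) for the dependence
of $G$ on $\xi$.
\end{proof}

\begin{lem}\label{zero}
An odd function has no monomial of index zero. The monomials of index zero of a
real odd affine field $G$ add up to a field $N_{\hat\omega}$, where $\hat\omega$
is real and $\lip{\hat\omega}_*\le C\lip G_s$.
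\end{lem}

\begin{proof}
A scalar monomial of index zero is a product of factors $y_j$ and $z_jz_{-j}$. It
is even, so its coefficient in an odd function vanishes.

The affine monomials of index zero are $\partial_{\theta_j}$, $\partial_{y_j}$,
$y_i\partial_{y_j}$ and $z_j\partial_{z_j}$. The second and third are even, so
they do not occur in $G$. The coefficient $\hat\omega_j$ of $\partial_{\theta_j}$
is real and bounded by $\|G\|_s$. The coefficients $\gamma_j$ of
$z_j\partial_{z_j}$ satisfy $\gamma_{-j}=-\gamma_j$ by oddness and
$\gamma_{-j}=\bar\gamma_j$ by reality. So $\gamma_{\pm j}=\pm\ii\hat\omega_j$ for
$j>n$, with $\hat\omega_j$ real. They are diagonal entries of the $\theta$-average
of $\partial_wG^w$, an operator from $W$ to $W^+$ of norm at most $\|G\|_s/s$.
Hence $j|\hat\omega_j|\le\|G\|_s/s$ for $j>n$. The Lipschitz bound follows because
$\hat\omega$ is linear in $G$.
\end{proof}

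\end{document}
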